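\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A sharp curvature threshold for control of waves]{A sharp curvature threshold for the control of waves on Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exact boundary controllability, from any neighbourhood of the closed exterior of a null cone, for wave equations with arbitrary smooth lower-order terms on time-dependent Lorentzian backgrounds.
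The only curvature hypothesis is an upper bound on the null sectional curvature, and nothing is assumed about spacelike geodesics.
The admissible time span is an explicit function of this bound and of a one-sided bound on the Hessian of the time function, and we show that it is optimal.
This improves a theorem of Jena and Shao, in which the curvature and its derivative must be small.
The Carleman weight is obtained by convexifying a supersolution of an eikonal inequality along null geodesics.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how much curvature is compatible with the \emph{boundary control} of waves from the \emph{exterior of a null cone}, when all coefficients may depend on time.

Let $(\mc M,g)$ be a smooth Lorentzian manifold of dimension $n+1\geq 3$ and signature $(-,+,\dots,+)$, with connection $\nb$, curvature $R$, and wave operator $\square$.
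Fix a \emph{temporal function} $t$, that is, a smooth function with timelike gradient, and orient time by it.

A \emph{tube} is a compact domain $\mc U\cong[-1,1]\times\Sigma$ with spacelike slices and future-directed timelike vertical lines, where $\Sigma$ is compact and connected, with nonempty smooth boundary.
We write $\partial\mc U$ for the timelike part of the boundary, $\mc N$ for its outward unit normal, and $\mc V_\pm$ for the top and bottom slices.
Given a smooth vector field $\mc X$, a smooth function $W$, and an open set $\Gamma\subseteq\partial\mc U$, consider
\begin{equation}\label{ctrl}
\begin{cases}
\square y+\nb_{\mc X}y+Wy=0 &\text{in }\mc U,\\
y=u\mathbf 1_\Gamma &\text{on }\partial\mc U,\\
(y,\mc Ty)=(y_0^-,y_1^-) &\text{on }\mc V_-,
\end{cases}
\end{equation}
where $\mc T$ is the vertical vector field.
The system is \emph{exactly controllable from $\Gamma$} if for all $(y_0^\pm,y_1^\pm)\in L^2(\mc V_\pm)\times H^{-1}(\mc V_\pm)$, some $u\in L^2(\Gamma)$ gives $(y,\mc Ty)=(y_0^+,y_1^+)$ on $\mc V_+$.

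By duality \cite{DR, Lions, Shao}, this is equivalent to the \emph{observability inequality}
\begin{equation}\label{obs}
\|(\phi,\mc T\phi)\|^2_{H^1(\mc V_-)\times L^2(\mc V_-)}\leq C_{\rm obs}\int_\Gamma|\mc N\phi|^2
\end{equation}
for finite-energy solutions of the adjoint problem
\begin{equation}\label{adj}
\square\phi-\nb_{\mc X}\phi+V\phi=0,\qquad \phi|_{\partial\mc U}=0,\qquad V:=W-\dv\mc X.
\end{equation}

\subsection{Literature}

For coefficients that are analytic in time, \eqref{obs} is governed by the geometric control condition of Bardos, Lebeau, and Rauch \cite{BLR}, together with Tataru's uniqueness theorem \cite{Tat}.
For smooth time-dependent potentials that condition is not sufficient, as shown recently by Liao, L\"u, and Zhang \cite{LLZ} and by Filippas, Laurent, and L\'eautaud \cite{FLL}.
Multiplier and Carleman methods start instead from a convex quantity; see, for example, \cite{DZZ, Yao}.
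The geometric problem is then to decide when one exists.

On Minkowski spacetime, Shao \cite{Shao} proved controllability from the part of $\partial\mc U$ outside the null cone of a point $p$.
Jena and Shao \cite{JS} extended this to manifolds that are geodesically star-shaped about $p$ and satisfy
\begin{equation}\label{JS}
|R|<\varepsilon_0\mc C_\dagger r_0^{-2},\qquad |\nb R|<\mc C_\dagger r_0^{-3}.
\end{equation}
Here, $r_0$ bounds the spatial radius of the part of $\mc U$ outside the cone, and $\varepsilon_0\ll1$ and $\mc C_\dagger$ are unspecified universal constants.

The other closely related works are those of Alexakis, Feizmohammadi, and Oksanen \cite{AFO1, AFO2}.
In \cite{AFO2}, unique continuation outside a null cone is proved for metrics of nonpositive null sectional curvature and their $C^2$-small perturbations.
It is assumed there that null geodesics have no cut points, and that the exponential map sends the spacelike vectors diffeomorphically onto the cone exterior.
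In \cite{AFO1, AFO2, JS, Shao}, the weight is built from the spacelike distance to $p$.

\subsection{Main result}

Null vectors are always nonzero.
For null $N$, we put
\[
\mc R_N(Z):=g(R(Z,N)N,Z),
\]
with the sign for which the Jacobi equation reads $Y''+R(Y,N)N=0$.
For spacelike $Z\perp N$, the ratio $\mc R_N(Z)/g(Z,Z)$ is the \emph{null sectional curvature} of Harris \cite{Har}.

\begin{definition}
A \emph{cylinder} is a tube $\mc B=[-T,T]\times\Sigma$ whose first coordinate is $t$.
Its boundary is \emph{strictly null convex} if $\nb^2h(N,N)>0$ for all null $N$ tangent to $\partial\mc B$, where $h$ is a defining function of $\partial\mc B$ that increases outward.
\end{definition}

\begin{assumption}\label{ass}
Let $\mc B=[-T,T]\times\Sigma$ be a cylinder, and let $p$ be an interior point of $\mc B$ with $t(p)=0$.
Suppose that one of the following holds.
\begin{itemize}
\item[(A)] $\partial\mc B$ is strictly null convex, and every future or past null geodesic from $p$ reaches $\partial\mc B$ while $|t|<T$.
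In this case, set $\mc W:=\mc B$.
\item[(B)] $\mc M$ is globally hyperbolic, the top and bottom of $\mc B$ lie in $I^+(p)$ and $I^-(p)$, and each null geodesic segment in $\mc W:=\{|t|\leq T\}$ is the only causal curve between its endpoints.
\end{itemize}
The \emph{null cone exterior} is $\mc D:=\mc W\setminus(J^+(p)\cup J^-(p))$, with $J^\pm(p)$ defined by curves in $\mc W$.
\end{assumption}

For $K,H\geq0$, define
\begin{equation}\label{Tstar}
T_\ast(K,H):=\int_0^\infty\frac{d\xi}{\xi^2+H\xi+K}.
\end{equation}
In particular, $T_\ast(K,0)=\pi/(2\sqrt K)$ and $T_\ast(0,H)=\infty$.

\begin{theorem}\label{main}
In the setting of Assumption \ref{ass}, suppose that on $\mc W$,
\begin{equation}\label{curv}
\mc R_N(Z)\leq K(Nt)^2g(Z,Z),\qquad t\,\nb^2t(N,N)\geq-H|t|(Nt)^2
\end{equation}
for all null $N$ and all $Z\perp N$, and that
\[
T\leq T_\ast(K,H).
\]
Let $\mc U\subseteq\mc B$ be any tube with $\mc V_\pm\subseteq J^\pm(p)\setminus\bar{\mc D}$, and let $\Gamma\subseteq\partial\mc U$ be any open set containing $\partial\mc U\cap\bar{\mc D}$.
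Then \eqref{ctrl} is exactly controllable from $\Gamma$, for all smooth $\mc X$ and $W$.
If $p\notin\mc U$, one can also take $\Gamma=\partial\mc U\cap\mc D$.
\end{theorem}

No convexity is asked of $\mc U$ itself.
The threshold \eqref{Tstar} is optimal for every value of the parameters:

\begin{theorem}\label{sharp}
Let $n\geq2$, $K>0$, $H\geq0$, and $T>T_\ast(K,H)$.
Then there is a cylinder $\mc B$ satisfying {\rm(A)} and \eqref{curv} on which $\square y=0$ is not exactly controllable, even from all of $\partial\mc B$.
\end{theorem}

Finally, in the small-curvature regime of \cite{JS}, we can drop the bound on $\nb R$ and still describe the control region by an explicit sign condition.

\begin{theorem}\label{small}
There is a universal $\varepsilon>0$ with the following property.
Suppose normal coordinates $x$ about $p$ are defined for $|x|<10r_0$, and $|R|\leq\varepsilon r_0^{-2}$ there, in the operator norm given by the radially parallel frame.
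Let $r:=|(x^1,\dots,x^n)|$, $f:=\frac14(r^2-(x^0)^2)$, and $\mc D:=\{f>0\}$.
Let $\mc U\subseteq\{|x^0|\leq2r_0\}$ be a tube in this chart, with $\mc U\cap\mc D\subseteq\{r<r_0\}$ and $\mc V_\pm\subseteq\{\pm x^0>r\}$.
Then \eqref{ctrl} is exactly controllable from any open $\Gamma$ containing
\[
\partial\mc U\cap\bar{\mc D}\cap\Big\{\mc N\Big(\frac f{1-t^2/(100r_0^2)}\Big)\geq0\Big\}.
\]
Here $t$ is the function defined in \eqref{newtime}, which satisfies $t(p)=0$ and $dt=dx^0+O(\varepsilon)$.
\end{theorem}

\subsection{Key features}

\subsubsection{The curvature hypothesis}

Theorem \ref{main} uses no lower bound on the curvature and no bound on $\nb R$, and $t$ can be any temporal function.
The bounds \eqref{JS} correspond to the perturbative regime $T\ll T_\ast$.
By Theorem \ref{sharp}, some hypothesis on $t$ is needed, since $T_\ast(K,H)\to0$ as $H\to\infty$ for each $K>0$.

For an example, let $g=-dt^2+k$, where $(\Sigma,k)$ is a normal geodesic ball of radius $r_0<\pi/(2\sqrt K)$ and sectional curvature at most $K$.
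Theorem \ref{main} gives controllability, for all smooth time-dependent lower-order terms, in any time greater than the diameter $2r_0$.
On a spherical cap, the time given by the classical weight $r^2-ct^2$ tends to infinity as the cap approaches a hemisphere.

\subsubsection{Spacelike geodesics}

Assumption \ref{ass} is conformally invariant, and it permits spacelike conjugate points.
Thus Theorem \ref{main} goes beyond \cite{AFO2} already when $K=0$.
The invariance is also what lets us reach $T_\ast$.
We remove the positive curvature by a large conformal change, and such a change need not preserve star-shapedness.

\begin{remark}
Our hypotheses do not formally contain every case of the earlier results.
We need curvature bounds on $\mc W$, or on a larger ball in Theorem \ref{small}, while the precise statements in \cite{JS} use only certain components on $\mc D$.
Neither a convex cylinder nor a globally hyperbolic extension is assumed in \cite{AFO2}.
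Also, the weight behind Theorem \ref{main} is not explicit, and optimality is proved under {\rm(A)} only.
\end{remark}

\subsection{Ideas of the proof}

We seek a function that is convex along null geodesics, vanishes inside the cone, and is positive outside it.
We begin with a discontinuous function $w_0$ that vanishes exactly on the solid cone and, outside it, satisfies
\[
g(dw,dw)\geq\Lambda w(w+1)
\]
in the viscosity sense.
We then lower $w_0$ by repeated linear interpolation along null segments.
This is the lamination used for rank-one convex envelopes by Kohn and Strang \cite{KS}.

Finitely many interpolations do not enlarge the zero set.
Infinitely many might, as in Tartar's four-matrix example; see \cite{Mul}.
The main point is that, under the curvature bound, lamination preserves the differential inequality above.
The inequality gives a positive lower bound outside the cone that is independent of the number of steps.
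The model for this argument is the result of Alvarez, Lasry, and Lions \cite{ALL} that convex envelopes of supersolutions are supersolutions.

\subsection{Outline}

\begin{itemize}
\item Section \ref{sec.cone} contains the conformal change, the key inequality for Jacobi fields, and the causal geometry of the cone.
\item Section \ref{sec.pc} constructs the weight.
\item Section \ref{sec.carl} proves a Carleman estimate for weights that may have critical points.
\item Section \ref{sec.end} derives observability and proves Theorems \ref{main}--\ref{small}.
\end{itemize}

\section{The null cone exterior}\label{sec.cone}

We identify vectors and covectors using the metric, and we write $Q(Z):=g(Z,Z)$.
Note that $Q\geq0$ on $N^\perp$ when $N$ is null, with equality only on $\R N$.
The symbol $|\cdot|$ denotes an auxiliary Riemannian norm, or the Euclidean norm in a chart.
A \emph{null segment} is a future-directed null geodesic, affinely parametrized on $[0,1]$.
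Causal curves are Lipschitz; see \cite{ON} for background on causality.

\subsection{The conformal factor}

Let $\hat g=\Omega^{-2}g$.
For null $N$ and spacelike $Z\perp N$, the transformation law for the curvature gives
\begin{equation}\label{conf}
\frac{\hat{\mc R}_N(Z)}{\hat g(Z,Z)}=\frac{\mc R_N(Z)}{g(Z,Z)}+\frac{\nb^2\Omega(N,N)}{\Omega}.
\end{equation}
Small conformal changes were used to gain pseudoconvexity in \cite{AFO2, Shao}.
Here we use the largest one available.

\begin{lemma}\label{lem.conf}
Suppose \eqref{curv} holds on a compact subset of $\{|t|\leq T\}$, where $T<T_\ast(K,H)$.
Then, near this set, there are a smooth conformal metric, again written $g$, and a constant $\Lambda>0$ such that
\begin{equation}\label{neg}
\mc R_N(Z)\leq\Lambda\,g(N,Z)^2\qquad\text{for all null $N$ and all $Z$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose $K'>K$ with $T<T_\ast(K',H)$.
The solution of
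\[
\xi'=\xi^2+H|\xi|+K',\qquad\xi(0)=0
\]
exists for $|t|<T_\ast(K',H)$ and has the sign of $t$.
For $\Omega:=\exp(-\int_0^t\xi)$, the second bound in \eqref{curv} gives
\[
\Omega^{-1}\nb^2\Omega(N,N)=(\xi^2-\xi')(Nt)^2-\xi\,\nb^2t(N,N)\leq-K'(Nt)^2.
\]
After replacing $\xi$ by a smooth $C^1$-approximation, this still holds with some constant larger than $K$ in place of $K'$.
By \eqref{conf}, the quadratic form $\hat{\mc R}_N$ on $T\mc M/\R N$ is then negative definite on the kernel of $\hat g(N,\cdot)$.
By compactness, $\hat{\mc R}_N-\Lambda\hat g(N,\cdot)^2$ is negative definite on $T\mc M/\R N$ for large $\Lambda$, on the given set and hence near it.
\end{proof}

\subsection{Jacobi fields}

A Jacobi field $Y$ along a null segment $\gamma$ comes from a variation through null segments exactly when $g(Y,\gamma')$ is constant.
We call such fields \emph{admissible}.
The next lemma is the only place where \eqref{neg} is used.

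\begin{lemma}\label{lem.jac}
Suppose \eqref{neg} holds along a null segment $\gamma$, and let $N:=\gamma'$.
Then $\gamma$ has no conjugate points.
Moreover, let $0<\theta<1$, and let $P_0,P,P_1$ be vectors at $\gamma(0),\gamma(\theta),\gamma(1)$ such that
\begin{equation}\label{balance}
g(P,Y(\theta))=(1-\theta)g(P_0,Y(0))+\theta g(P_1,Y(1))
\end{equation}
for all admissible $Y$.
Set $b:=g(P,N)$.
Then $g(P_0,N)=g(P_1,N)=b$, and
\begin{equation}\label{key}
Q(P)\geq(1-\theta)Q(P_0)+\theta Q(P_1)-\Lambda\theta(1-\theta)b^2.
\end{equation}
If $P=0$, then $P_0$ and $P_1$ are multiples of $N$, and either both vanish or neither does.
\end{lemma}

\begin{proof}
For admissible $Y$ we have $Y'\perp N$, so
\begin{equation}\label{convexY}
Q(Y)''=2Q(Y')-2\mc R_N(Y)\geq-2\Lambda g(Y,N)^2.
\end{equation}
A Jacobi field with two zeros is orthogonal to $N$.
Then $Q(Y)$ is nonnegative and convex, so it vanishes between the zeros.
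There $Y$ is an affine multiple of $N$, and hence $Y=0$.
Thus there are no conjugate points, and $Y(0),Y(1)$ can be prescribed freely.

Testing \eqref{balance} with $(1-s)N$ and $sN$ gives $g(P_0,N)=g(P_1,N)=b$.
Let $Y$ be the Jacobi field with $Y(0)=P_0$ and $Y(1)=P_1$.
The affine function $g(Y,N)$ equals $b$ at both ends, so $Y$ is admissible.
With $m:=(1-\theta)Q(P_0)+\theta Q(P_1)$, we obtain from \eqref{balance} and \eqref{convexY} that
\[
g(P,Y(\theta))=m,\qquad Q(Y(\theta))\leq m+\Lambda\theta(1-\theta)b^2.
\]
Since $P-Y(\theta)\perp N$, we have $0\leq Q(P)-2m+Q(Y(\theta))$, and \eqref{key} follows.

Suppose $P=0$.
Testing with fields orthogonal to $N$ that vanish at one end shows that $P_i=\alpha_iN$.
Testing with a field for which $g(Y,N)=1$ gives $(1-\theta)\alpha_0+\theta\alpha_1=0$.
\end{proof}

\subsection{Causal structure}

Let $\pr:\mc B\to\Sigma$ denote the projection.

\begin{lemma}\label{lem.cone}
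Suppose $\mc B$ satisfies {\rm(A)} and contains no null conjugate points.
For $q$ near $p$, the future and past null cones of $q$ in $\mc B$ are the graphs of continuous functions $\tau_q^\pm:\Sigma\to(-T,T)$, which depend continuously on $q$.
Relative to $\mc B$, we have
\[
J^\pm(q)=\{\pm(t-\tau_q^\pm)\geq0\}.
\]
Every null segment in $\mc B\setminus\partial\mc B$ from $J^-(q)$ to $J^+(q)$ passes through $q$.
\end{lemma}

\begin{proof}
Call $x\in\mc B\setminus\partial\mc B$ \emph{escaping} if all future null geodesics from $x$ reach $\partial\mc B$ before time $T$.
They arrive transversally, by strict null convexity, so the condition is open.

Let $x$ be escaping.
The vectors $Z$ at $x$ that are zero or future null, and for which $\exp_x([0,1]Z)\subseteq\mc B$, form a closed topological $n$-ball.
The map $\pr\circ\exp_x$ from this ball to $\Sigma$ is a local homeomorphism.
Indeed, near its vertex the cone is a graph.
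Elsewhere it is an immersed null hypersurface, hence transversal to $\partial_t$, and its generators cross $\partial\mc B$ transversally.
The map is therefore a universal covering.
Each deck transformation has a fixed point by Brouwer's theorem, so the map is a homeomorphism.
Thus the cone is the graph of a function $\tau_x^+$ that is smooth away from $\pr x$.

Put $h:=t-\tau_x^+$.
On the cone, $dh$ is null and $\partial_th=1$.
Hence $\tau_x^+$ is Lipschitz, uniformly in $x$, and $dh\geq0$ on future causal vectors based on the cone.
Comparing each point with the point of the cone on its vertical line, we find that
\[
\dot h\geq-C|h|
\]
almost everywhere along any future causal curve parametrized by $t$.
(At almost every time when the curve lies over $\pr x$, we have $\dot h=1$.)
Such curves therefore leave neither $\{h\geq0\}$ nor $\{h>0\}$.
It follows that $J^+(x)=\{h\geq0\}$, and that a causal curve from $x$ to a point of the cone stays in the cone.
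A causal curve in a null hypersurface is a generator.
So each null segment in $\mc B$ issuing from $x$ is the only causal curve between its endpoints.

Points $q$ near $p$ escape in both time directions.
This gives the first assertions, with continuity in $q$ following from the continuous dependence of geodesics.

Now consider the connected set $J^-(q)\setminus\partial\mc B$.
Its escaping points form a relatively open subset that contains $q$.
For each of them, $J^+(q)\subseteq J^+(x)$, so $\tau_x^+\leq\max\tau_q^+<T$.
This uniform bound on the exit times passes to limits, so the subset is also relatively closed.
Hence every $x\in J^-(q)\setminus\partial\mc B$ is escaping.
A null segment from such an $x$ to $J^+(q)$ must then coincide with the causal curve that joins its endpoints through $q$.
\end{proof}

The construction of the weight uses only the following properties.

\begin{assumption}\label{ass2}
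$\mc K\subseteq\mc M$ is compact, $\mc B'=[-T,T]\times\Sigma'\subseteq\mc K$ is a cylinder, and $q$ is an interior point of $\mc B'$.
With $J^\pm(q)$ now defined by causal curves in $\mc K$:
\begin{enumerate}
\item every null segment with endpoints in $\mc K$ lies in $\mc K$;
\item \eqref{neg} holds on $\mc K$;
\item the top and bottom of $\mc B'$ lie in $J^+(q)$ and $J^-(q)$;
\item every null segment from $J^-(q)$ to $J^+(q)$ passes through $q$.
\end{enumerate}
\end{assumption}

We write $\mc J(q):=J^+(q)\cup J^-(q)$.
This set is compact, by the Arzel\`a--Ascoli theorem for causal curves parametrized by $t$.
By (1) and (4),
\begin{equation}\label{Jconvex}
\text{every null segment with endpoints in $\mc J(q)$ lies in $\mc J(q)$.}
\end{equation}

\begin{proposition}\label{reduce}
In the setting of Theorem \ref{main}, suppose also that $T<T_\ast(K,H)$ and that $|t|<T$ on $\mc U$.
After shrinking $\mc M$ and changing $g$ conformally, there exist $\mc K$ and $\mc B'$, with $\mc U$ in the interior of $\mc B'$, such that Assumption \ref{ass2} holds for all $q$ near $p$.
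Moreover, $\mc U\cap\mc J(p)=\mc U\setminus\mc D$, and each compact subset of $\mc U\setminus\bar{\mc D}$ lies in $\mc J(q)$ when $q$ is close enough to $p$.
\end{proposition}

\begin{proof}
Extend $\partial_t$ and enlarge $\Sigma$ slightly, twice, to obtain cylinders $\mc B\subset\mc B'\subset\mc B''$.

In case (A), apply Lemma \ref{lem.conf} to $\mc B$.
If the enlargements are small, all three cylinders satisfy (A) and \eqref{neg}.
Lemmas \ref{lem.jac} and \ref{lem.cone} apply to each, and the resulting functions $\tau_q^\pm$ extend one another.
Take $\mc K:=\mc B'$.
Then (2) and (3) hold.
Property (1) holds once $\mc M$ is replaced by a thin neighbourhood of $\mc B'$, because the hypersurfaces $C^2$-close to $\partial\mc B'$ are strictly null convex and $t$ is monotone on null segments.
Property (4) is Lemma \ref{lem.cone} for $\mc B''$.
The last claims follow from the formula for $J^\pm(q)$ and the continuity of $\tau_q^\pm$ in $q$.

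In case (B), let $\mc K:=J^+(\mc B')\cap J^-(\mc B')\subseteq\mc W$, with causal relations taken in $\mc M$.
This set is compact and causally convex, which gives (1).
Lemma \ref{lem.conf} gives (2), and (3) and (4) follow directly from (B).
Finally, $\mc U\setminus\bar{\mc D}\subseteq I^+(p)\cup I^-(p)$, and the chronological relation is open.
\end{proof}

\section{Pseudoconvexity}\label{sec.pc}

A function is \emph{null convex} if it is convex along every null segment in its domain.
A smooth function $f$ is \emph{strictly null convex} if $\nb^2f(N,N)>0$ for all null $N$.
On a compact set, $e^{\lambda t}$ is strictly null convex for large $\lambda$.
Our main geometric result is the following.

\begin{theorem}\label{weight}
Under Assumption \ref{ass2}, there is a bounded null convex function $w\geq0$ on $\mc B'$ whose zero set is exactly $\mc B'\cap\mc J(q)$.
\end{theorem}

Throughout its proof, we write
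\[
\mc J:=\mc J(q),\qquad G(s):=\Lambda s(s+1).
\]
A \emph{subgradient} of a function $w$ at a point $z$ where it is finite is a covector $d\varphi(z)$, where $\varphi$ is smooth, $\varphi\leq w$ near $z$, and $\varphi(z)=w(z)$.

\subsection{The initial function}

Fix a Riemannian metric on $\Sigma'$.
Let $\rho(x)$ be the length of a shortest path in $\Sigma'$ from $\pr x$ to $\pr q$.
Define a lower semicontinuous function on $\mc M$ by
\[
w_0:=0\ \text{ on }\mc J,\qquad w_0:=e^{\lambda\rho}\ \text{ on }\mc B'\setminus\mc J,\qquad w_0:=+\infty\ \text{ elsewhere.}
\]

\begin{lemma}\label{lem.leaf}
If $\lambda$ is large, every subgradient $P$ of $w_0$ at a point $x$ has the following properties.
\begin{enumerate}
\item If $x\notin\mc J$, then $P(\partial_t)=0$ and $Q(P)\geq G(w_0(x))$.
\item If $x\in J^\pm(q)\setminus\{q\}$, then $\pm P(L)\geq0$ for some causal vector $L$ with $Lt=1$.
\end{enumerate}
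\end{lemma}

\begin{proof}
In case (1), we have $|t(x)|<T$ and $\pr x\neq\pr q$.
Near $x$, the function $w_0$ is constant on the vertical line, so $P(\partial_t)=0$.
Moving along a shortest path toward $\pr q$ shows that $|P|\geq c\lambda w_0(x)$.
Covectors that annihilate $\partial_t$ are uniformly spacelike, so $Q(P)\geq c'\lambda^2w_0(x)^2$.
As $w_0(x)\geq1$, it suffices to take $c'\lambda^2\geq2\Lambda$.

In case (2), $w_0$ vanishes on a causal curve joining $q$ and $x$.
Parametrize it by $t$, and let $L$ be a limit of its difference quotients at $x$.
\end{proof}

\subsection{Laminates}

\begin{definition}
A \emph{laminate} is a finite binary tree with root $o$, together with a point $x_v\in\mc M$ for each vertex $v$.
Each internal vertex $v$ has two children $v_0,v_1$, and it carries a null segment $\gamma_v$ and a number $\theta_v\in(0,1)$ such that
\[
\gamma_v(0)=x_{v_0},\qquad\gamma_v(\theta_v)=x_v,\qquad\gamma_v(1)=x_{v_1}.
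\]
Set $c_\ell:=w_0(x_\ell)$ at leaves and $c_v:=(1-\theta_v)c_{v_0}+\theta_vc_{v_1}$ at internal vertices.
The \emph{cost} of the laminate is $c_o$.
\end{definition}

The tree may consist of one vertex.
The cost has the form $\sum_\ell m_\ell w_0(x_\ell)$, where each $m_\ell>0$ is a product of factors $\theta_v$ and $1-\theta_v$.
A laminate of finite cost has its leaves in $\mc B'\cup\mc J$, and hence all its segments in $\mc K$.
For $k\geq1$, let $w_k(z)$ be the infimum of the costs of laminates with $x_o=z$ and at most $k$ leaves.

\begin{lemma}\label{lem.min}
The function $w_k$ is lower semicontinuous and vanishes exactly on $\mc J$.
Where it is finite, it is attained by a laminate such that:
\begin{enumerate}
\item $x_v\notin\mc J$ for every internal vertex $v$;
\item if $v$ and its child $v'$ are both internal, then $\gamma_v$ and $\gamma_{v'}$ are not tangent at $x_{v'}$.
\end{enumerate}
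\end{lemma}

\begin{proof}
Along a null segment in $\mc K$ we have $|\ddot t|\leq C\dot t^2$.
So $\log\dot t$ has bounded oscillation, and the velocity is uniformly bounded.
Thus the null segments in $\mc K$, together with the constant ones, form a compact set.
A sequence of finite-cost laminates with at most $k$ leaves therefore has a convergent subsequence, if we allow constant segments and $\theta_v\in\{0,1\}$ in the limit.
The cost is lower semicontinuous along it.
A degenerate vertex can be replaced by one of its children without moving it or raising the cost.
This proves lower semicontinuity and attainment.

A laminate of cost zero has all its leaves in $\mc J$.
Its root then lies in $\mc J$, by \eqref{Jconvex}.

Choose a minimizer with the fewest leaves.
An internal vertex in $\mc J$ could be made a leaf, which proves (1).
Suppose (2) fails.
Then the two children of $v'$ and the other child of $v$ lie on one null geodesic.
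The affine parameter of $x_v$ and the number $c_v$ are averages over these three vertices, with the same weights.
Among all weights with this barycentre, the average cost is minimized at an extreme point, which has at most two nonzero entries.
So one of the three subtrees could be discarded, a contradiction.
\end{proof}

\subsection{The eikonal inequality}

\begin{proposition}\label{eik}
If $z\notin\mc J$, every subgradient $P$ of $w_k$ at $z$ satisfies $Q(P)\geq G(w_k(z))$.
\end{proposition}

\begin{proof}
Let $\varphi$ touch $w_k$ from below at $z$, with $d\varphi(z)=P$.
Take a minimizing laminate from Lemma \ref{lem.min}.
The map $(\gamma,\theta)\mapsto\gamma(\theta)$ is a submersion.
Hence the laminates modelled on the same tree form a smooth manifold, and any variation of $(\gamma_v,\theta_v)$ extends to the descendants of $v$.
Let $\xi$ be coordinates on this manifold, centred at our laminate.
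A dot denotes a derivative in $\xi$.

\emph{Step 1: Multipliers at the leaves.}
We use the standard penalty proof of the Fritz John rule; compare \cite{RW}.
In charts about the leaves, minimize
\[
\sum_\ell m_\ell(\xi)\Big[w_0(y_\ell)+\frac j2|y_\ell-x_\ell(\xi)|^2\Big]-\varphi(x_o(\xi))+|\xi|^2
\]
over $(\xi,(y_\ell))$ in a small compact neighbourhood of $(0,(x_\ell))$.
The minimum is at most $0$, so the minimizers satisfy $y_\ell^j-x_\ell(\xi^j)\to0$ as $j\to\infty$.
Every nearby laminate has cost at least $w_k(x_o(\xi))\geq\varphi(x_o(\xi))$.
Lower semicontinuity of $w_0$ now forces
\begin{equation}\label{limits}
\xi^j\to0,\qquad y_\ell^j\to x_\ell,\qquad w_0(y_\ell^j)\to c_\ell,\qquad j|y_\ell^j-x_\ell(\xi^j)|^2\to0.
\end{equation}
For large $j$, the covector $P_\ell^j:=j(x_\ell(\xi^j)-y_\ell^j)$ is a subgradient of $w_0$ at $y_\ell^j$.

The derivative in $\xi$ vanishes at the minimizer.
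We pass to the limit in this equation along a subsequence, first dividing by $\max_\ell|P_\ell^j|$ if this is unbounded.
We obtain $\nu\in\{0,1\}$ and covectors $P_\ell$, not all zero if $\nu=0$, such that
\begin{equation}\label{FJ}
\sum_\ell\big[m_\ell P_\ell(\dot x_\ell)+\nu\dot m_\ell c_\ell\big]=\nu P(\dot x_o)
\end{equation}
for every variation.
Since $\mc J$ is closed and $w_0\geq1$ off $\mc J$, \eqref{limits} shows that, for large $j$, we have $y_\ell^j\in\mc J$ exactly when $x_\ell\in\mc J$.
Thus the conclusions of Lemma \ref{lem.leaf} hold for $P_\ell$ when $\nu=1$.
When $\nu=0$, we still have $P_\ell(\partial_t)=0$ at leaves outside $\mc J$.

\emph{Step 2: Multipliers at internal vertices.}
Define a linear form $D_v$ on the variations of the subtree rooted at $v$ by
\[
D_\ell:=P_\ell(\dot x_\ell),\qquad D_v:=(1-\theta_v)D_{v_0}+\theta_vD_{v_1}+\nu\dot\theta_v(c_{v_1}-c_{v_0}).
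\]
Then \eqref{FJ} says that $D_o=\nu P(\dot x_o)$.
A variation of the subtree with $\dot x_v=0$ extends by zero to the whole laminate, so $D_v$ vanishes on it.
Hence $D_v=P_v(\dot x_v)$ for some covector $P_v$, and $P_o=\nu P$.

Now vary $\theta_v$, and vary $\gamma_v$ by an admissible field $Y$.
Then $\dot x_v=Y(\theta_v)+\dot\theta_v\gamma_v'$, $\dot x_{v_0}=Y(0)$, and $\dot x_{v_1}=Y(1)$.
We conclude that $(P_{v_0},P_v,P_{v_1})$ satisfies \eqref{balance}, and that
\begin{equation}\label{slope}
b_v:=P_v(\gamma_v')=\nu(c_{v_1}-c_{v_0}).
\end{equation}

\emph{Step 3: The case $\nu=0$ does not occur.}
Suppose $\nu=0$, and let $v$ be an internal vertex with $P_v=0$.
By Lemma \ref{lem.jac}, either $P_{v_0}=P_{v_1}=0$, or both are nonzero multiples of $\gamma_v'$.
Assume the latter, and let $v'$ be a child of $v$.
If $v'$ were internal, \eqref{slope} would make the null vectors $\gamma_v'$ and $\gamma_{v'}'$ orthogonal, hence parallel, contrary to Lemma \ref{lem.min}(2).
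If $v'$ were a leaf outside $\mc J$, the null covector $P_{v'}$ would annihilate the timelike vector $\partial_t$, which is impossible.
So both children are leaves in $\mc J$.
Then $x_v\in\mc J$ by \eqref{Jconvex}, contrary to Lemma \ref{lem.min}(1).

Starting from $P_o=0$, we deduce that every $P_\ell$ vanishes.
This contradicts Step 1.

\emph{Step 4: Induction from the leaves.}
We have $\nu=1$, and we claim that $Q(P_v)\geq G(c_v)$ for all $v$.
At leaves outside $\mc J$, this is Lemma \ref{lem.leaf}(1).

A leaf in $\mc J$ has a parent $v$, since $z\notin\mc J$.
Suppose the leaf is the future endpoint $v_1$; the other case is symmetric.
As $x_v\notin\mc J$, we must have $x_{v_1}\in J^+(q)\setminus\{q\}$.
So $P_{v_1}(L)\geq0$ for some future causal $L$.
On the other hand, Lemma \ref{lem.jac} and \eqref{slope} give $P_{v_1}(\gamma_v')=-c_{v_0}\leq0$.
Therefore $P_{v_1}$ is not timelike, that is, $Q(P_{v_1})\geq0=G(c_{v_1})$.

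Finally, if the claim holds at both children of $v$, then \eqref{key} and \eqref{slope} yield
\[
Q(P_v)\geq(1-\theta_v)G(c_{v_0})+\theta_vG(c_{v_1})-\Lambda\theta_v(1-\theta_v)(c_{v_1}-c_{v_0})^2=G(c_v).
\]
At the root, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
Let $w:=\inf_kw_k$, so that $0\leq w\leq w_0$.
Laminates rooted at the two ends of a null segment can be joined along it, so $w$ is null convex.
It remains to prove that $w(z)>0$ for $z\in\mc B'\setminus\mc J$.

Choose a closed coordinate ball $\{|x-z|\leq\delta\}$ disjoint from $\mc J$.
Choose $\alpha>0$ so small that $\chi:=\alpha|x-z|^2$ satisfies $Q(d\chi)<\Lambda/4$ on this ball.
The function $\sqrt{w_k}+\chi$ attains its minimum $\mu$ over the ball at some point $x$, and $w_k(x)>0$ by Lemma \ref{lem.min}.
If $x$ were an interior point, then $(\mu-\chi)^2$ would touch $w_k$ from below at $x$.
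Proposition \ref{eik} would give
\[
4w_k(x)\,Q(d\chi)\geq\Lambda w_k(x),
\]
contrary to the choice of $\alpha$.
Hence $|x-z|=\delta$, and $\sqrt{w_k(z)}\geq\mu\geq\alpha\delta^2$ for every $k$.
\end{proof}

\subsection{Smoothing}

Translations in a chart do not preserve null directions, so $w$ cannot simply be mollified.
We first apply a sup-convolution, as in the theory of viscosity solutions \cite{CIL}, and we patch by Richberg's method \cite{Ric}.

\begin{proposition}\label{smooth}
A bounded null convex function $w$ on an open set is locally Lipschitz.
Near any compact subset, it is a uniform limit of smooth strictly null convex functions.
\end{proposition}

\begin{proof}
Boundedness and convexity give a locally uniform Lipschitz bound along null segments.
Choose a local frame of null vectors.
By the inverse function theorem, nearby points $x,y$ are joined by $n+1$ null geodesic arcs in these directions, of total length $O(|x-y|)$.
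So $w$ is locally Lipschitz.

\emph{Step 1: Sup-convolution.}
Work near a compact coordinate ball, with a fixed smooth orthonormal frame.
For a null vector $N$ at $x$ with $|N|=1$, let $N^y$ be the null vector at $y$ with the same frame components.
Thus $|N^y-N|\leq C|x-y|$.
For small $\delta$, put
\[
h(x):=\max_y\Big[w(y)-\frac{|x-y|^2}{2\delta}\Big],
\]
with $y$ ranging over a slightly larger ball.
Maximizers satisfy $|x-y|\leq C\delta$.
The function $h$ is Lipschitz uniformly in $\delta$, we have $|h-w|\leq C\delta$, and $h+|x|^2/(2\delta)$ is convex.

Given $x$ and a maximizer $y$, let $\gamma,\tilde\gamma$ be the geodesics with initial velocities $N,N^y$.
Then
\[
h(\gamma(s))\geq w(\tilde\gamma(s))-\frac{|\gamma(s)-\tilde\gamma(s)|^2}{2\delta},
\]
with equality at $s=0$.
The first term on the right is convex, and $\gamma-\tilde\gamma$ is $O(\delta)$ in $C^2$.
By Alexandrov's theorem \cite[\S6.4]{EG}, $h$ has a second-order expansion at almost every $x$.
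At such points, taking second differences gives
\begin{equation}\label{ae}
\nb^2h(N,N)\geq-C\delta\qquad\text{for all unit null }N.
\end{equation}

\emph{Step 2: Mollification.}
Let $h_\ast:=h*\varrho$, where $\varrho\geq0$ is a standard mollifier of radius $\delta^3$.
Let $A:=D^2h+\delta^{-1}I\geq0$, with $D^2h$ the almost everywhere defined coordinate Hessian.
The singular part of the distributional Hessian is nonnegative, so
\begin{equation}\label{moll}
D^2h_\ast+\delta^{-1}I\geq A*\varrho,\qquad(\operatorname{tr}A)*\varrho\leq C\delta^{-3}.
\end{equation}
The second bound follows from the first and the Lipschitz bound on $h$.

Write $\nb^2h(N,N)=D^2h(N,N)-\mathsf C(N)\cdot Dh$, where $\mathsf C(N)$ is the Christoffel term.
For almost every $y$ with $|y-x|\leq\delta^3$, the Cauchy--Schwarz inequality and \eqref{ae} give
\begin{align*}
A_y(N,N)&\geq(1-\delta^2)A_y(N^y,N^y)-\delta^{-2}A_y(N-N^y,N-N^y)\\
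&\geq\delta^{-1}+\mathsf C(N)\cdot Dh(y)-C\delta-C\delta^4\operatorname{tr}A_y.
\end{align*}
Averaging in $y$ and using \eqref{moll}, we obtain $\nb^2h_\ast(N,N)\geq-C\delta$.

\emph{Step 3: Patching.}
Cover the compact set by finitely many coordinate balls $B_i'\Subset B_i$.
Choose $\chi_i\in C_c^\infty(B_i;[0,1])$ equal to $1$ on $B_i'$.
Given $\epsilon>0$, Step 2 provides smooth $h_i$ on $\bar B_i$ with $|h_i-w|\leq\epsilon/10$ and $\nb^2h_i(N,N)\geq-\epsilon|N|^2$.

At each point of $\bigcup B_i'$, take the regularized maximum, of width $\epsilon/10$, of those $h_i+\epsilon\chi_i$ that are defined there.
The regularized maximum is the convolution of the maximum with a product of even mollifiers.
It is convex, its partial derivatives are nonnegative with sum $1$, and it ignores entries that lie more than twice the width below the maximum.
In particular, the $i$-th entry is ignored near $\partial B_i$.
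The result is therefore smooth, lies within $2\epsilon$ of $w$, and has Hessian at least $-C\epsilon|N|^2$ on null vectors.
Adding $C'\epsilon e^{\lambda t}$ makes it strictly null convex.
\end{proof}

\section{Carleman estimate}\label{sec.carl}

The functions from Proposition \ref{smooth} may have critical points.
We handle them with a pair of weights, an idea used by Burq \cite{Burq} for elliptic operators.
The pointwise identity below is the usual one; compare \cite[Section 4]{JS}.

\begin{theorem}\label{carl}
Let $f$ be a strictly null convex Morse function near a tube $\mc U$, with no critical points on $\partial\mc U\cup\mc V_-\cup\mc V_+$.
Then there are constants $\lambda,C,a_0>0$ and a smooth function $F_2$, equal to $F_1:=e^{\lambda f}$ near $\partial\mc U\cup\mc V_-\cup\mc V_+$, with the following property.
For $a\geq a_0$, $\zeta:=e^{2aF_1}+e^{2aF_2}$, and real $\phi\in C^2(\mc U)$ vanishing on $\partial\mc U$,
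\begin{align}\label{carlest}
\int_{\mc U}\zeta\,(a|d\phi|^2+a^3\phi^2)&\leq C\int_{\mc U}\zeta|\square\phi|^2+Ca\int_{\partial\mc U\cap\{\mc Nf>0\}}\zeta|\mc N\phi|^2\\
\notag&\qquad+Ca^3\int_{\mc V_-\cup\mc V_+}\zeta\,(|d\phi|^2+\phi^2).
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: The weights.}
Choose a vector field that is supported in the interior of $\mc U$ and null at each critical point $z\in\mc U$ of $f$.
Its flow $\Phi_s$ satisfies $f(\Phi_{\pm s}z)>f(z)$ for small $s>0$.
Put $f_1:=f$ and $f_2:=f\circ\Phi_s$.
For small $s$, both are strictly null convex, and each exceeds the other at the critical points of the other.
Fix a neighbourhood $\omega_i$ of the critical set of $f_i$ such that $f_{3-i}>f_i$ on $\bar\omega_i$.

By Finsler's lemma, a quadratic form that is positive on null vectors becomes positive definite after subtracting a suitable multiple of $g$.
A partition of unity then gives smooth functions $\mu_i$ such that $\Pi_i:=\nb^2f_i-\mu_ig$ is positive definite on $\mc U$.
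Omitting the index, set $F:=e^{\lambda f}$ and $m:=\lambda F\mu$.
Then
\begin{align*}
\nb^2F-mg&=\lambda F(\Pi+\lambda\,df\otimes df),\\
(\nb^2F+mg)(\nb F,\nb F)&=\lambda^3F^3\big[\Pi(\nb f,\nb f)+2\mu Q(df)+\lambda Q(df)^2\big]\\
&\geq\lambda^3F^3\big[\Pi(\nb f,\nb f)-\mu^2/\lambda\big].
\end{align*}
The first expression is positive definite.
Fix $\lambda$ so large that the second is positive outside $\omega_i$, for $i=1,2$.

\emph{Step 2: The pointwise estimate.}
Let $\psi:=e^{aF}\phi$, and put
\[
k:=a(\tfrac12\square F-m),\qquad S\psi:=a\,g(\nb F,\nb\psi)+k\psi,\qquad A:=a^2Q(dF)-2am.
\]
Then $e^{aF}\square\phi=\square\psi-2S\psi+A\psi$.
The vector field
\[
P:=S\psi\,\nb\psi-\tfrac a2Q(d\psi)\nb F+\tfrac12(aA\nb F-\nb k)\psi^2
\]
satisfies
\[
\dv P=e^{aF}\square\phi\,S\psi+2(S\psi)^2+a(\nb^2F-mg)(\nb\psi,\nb\psi)+B\psi^2,
\]
where
\[
B:=\tfrac a2g(\nb A,\nb F)+amA-\tfrac12\square k=a^3(\nb^2F+mg)(\nb F,\nb F)+O(a^2).
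\]
By Step 1, for large $a$,
\[
\dv P+\tfrac18e^{2aF}|\square\phi|^2\geq c\,(a|d\psi|^2+a^3\psi^2)-Ca^3\mathbf 1_{\omega_i}\psi^2.
\]
The bracket on the right controls $e^{2aF}(a|d\phi|^2+a^3\phi^2)$.

\emph{Step 3: Integration.}
On $\partial\mc U$ we have $g(P,\mc N)=\frac a2\mc NF\,e^{2aF}|\mc N\phi|^2$.
On $\mc V_\pm$ we have $|P|\leq Ca^3e^{2aF}(|d\phi|^2+\phi^2)$.
Apply the divergence theorem and add the inequalities for $i=1,2$.
Since $e^{2aF_i}\leq e^{-ca}\zeta$ on $\omega_i$, the integrals over $\omega_i$ are absorbed for large $a$.
\end{proof}

\section{Conclusion}\label{sec.end}

\subsection{Observability}

\begin{theorem}\label{thm.obs}
Let $\mc U$ be a tube with $\pm t>0$ on $\mc V_\pm$, and let $\Gamma\subseteq\partial\mc U$ be open.
Suppose $\bar f$ is strictly null convex near $\mc U$, for some metric conformal to $g$, and:
\begin{itemize}
\item $\bar f>0$ on $\mc U\cap\{t=0\}$, and $\bar f<0$ on $\mc V_\pm$;
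\item at each point of $\partial\mc U\setminus\Gamma$, either $\bar f<0$ or $\mc N\bar f<0$.
\end{itemize}
Then \eqref{obs} holds with
\[
C_{\rm obs}\leq e^{CM},\qquad M:=1+\|\mc X\|_{L^\infty}^2+\|V\|_{L^\infty}^{2/3},
\]
where $C$ does not depend on $\mc X$ or $V$.
\end{theorem}

\begin{proof}
A conformal change multiplies $\square$ and $\mc N$ by fixed positive functions and adds a fixed first-order term to $\square$.
We may thus assume that $\bar f$ is strictly null convex for $g$.
The hypotheses are $C^2$-open, so after a generic perturbation Theorem \ref{carl} applies to $\bar f$.
By density, it suffices to treat smooth solutions of \eqref{adj}.

Let $E$ be the left-hand side of \eqref{obs}.
We use the standard energy and boundary trace estimates (see \cite{Lions, Shao}), with the energy density $|d\phi|^2+(1+\|V\|_{L^\infty})\phi^2$.
They show that the energies on $\mc V_+$ and on the slices $\mc U\cap\{t=s\}$, for small $|s|$, lie between $e^{-CM}E$ and $e^{CM}E$.
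They also give $\int_{\partial\mc U}|\mc N\phi|^2\leq e^{CM}E$.

For $a\geq CM$, the term containing $\square\phi$ in \eqref{carlest} is absorbed by the left-hand side.
There is $\delta>0$ with $F_1\geq1+\delta$ on $\mc U\cap\{|t|\leq\delta\}$.
Also, $\zeta\leq2e^{2a}$ on $\mc V_\pm$ and on $\{\mc N\bar f>0\}\setminus\Gamma$.
Hence
\[
e^{2a(1+\delta)}e^{-CM}E\leq e^{Ca}\int_\Gamma|\mc N\phi|^2+a^3e^{2a}e^{CM}E.
\]
Take $a$ to be a large fixed multiple of $M$, and absorb the last term.
\end{proof}

\subsection{Controllability}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{obs}.
By the energy estimate, we may move $\mc V_\pm$ slightly into $\mc U$, so that $|t|<T$ on $\mc U$.
Assumption \ref{ass} survives a small decrease of $T$, so we may also assume $T<T_\ast(K,H)$.
Proposition \ref{reduce} now applies.

If $p\notin\mc U$, let $q_1=q_2=p$.
Otherwise, take distinct points $q_1,q_2\in\{t=0\}$ close to $p$.
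In both cases,
\[
\mc V_-\cup\mc V_+\cup(\partial\mc U\setminus\Gamma)\subseteq\mc J(q_1)\cap\mc J(q_2).
\]
The set on the right does not meet $\mc U\cap\{t=0\}$, because $\mc J(q_i)\cap\{t=0\}=\{q_i\}$.

Let $w$ be the sum of the functions that Theorem \ref{weight} gives for $q_1$ and $q_2$.
It is continuous near $\mc U$ by Proposition \ref{smooth}, so $w\geq2c>0$ on $\mc U\cap\{t=0\}$.
The same proposition gives a smooth strictly null convex $\bar f$ with $|\bar f-(w-c)|<c$ on $\mc U$.
Theorem \ref{thm.obs} applies to $\bar f$.
\end{proof}

\subsection{Small curvature}

In \cite{JS}, the bound on $\nb R$ serves to control the Hessian of the normal time coordinate.
We keep the form of their weight, but use a time function whose Hessian is controlled by $R$ alone.

\begin{proof}[Proof of Theorem \ref{small}]
Scale so that $r_0=1$, and note that $\mc U\subseteq\{|x|<3\}$.
Let $E_\mu$ be the radially parallel frame, and use it to define $|\cdot|$.
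Integrating the Jacobi equation and the curvature identity along radial geodesics gives $\partial_\mu=E_\mu+O(\varepsilon)$ and $\nb E_\mu=O(\varepsilon)$.
Hence geodesics of bounded length are $O(\varepsilon)$-close in $C^1$ to straight lines, and parallel transport along them is $I+O(\varepsilon)$.

Let $|q|\leq1$.
By the Jacobi equation, $\exp_q$ is $O(\varepsilon)$-close in $C^1$ to $Z\mapsto q+Z$ on $\{|Z|<6\}$.
It is thus a diffeomorphism onto a set containing $\{|x|<4\}$.
On the latter ball, define $\sigma_q(\exp_qZ):=\frac12Q(Z)$, and set $Y:=\nb\sigma_q$ and $B:=\nb^2\sigma_q-g$.
The Gauss lemma and the Jacobi equation give
\begin{equation}\label{sigma}
Y=x-q+O(\varepsilon),\quad Q(Y)=2\sigma_q,\quad B(Y,\cdot)=0,\quad|B|\leq C\varepsilon|Y|^2.
\end{equation}
Note that $\sigma_p=2f$.
With $q_\pm:=(\pm r_0,0,\dots,0)$, define
\begin{equation}\label{newtime}
t:=\frac{\sigma_{q_+}-\sigma_{q_-}}{2r_0}.
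\end{equation}
Then $t(p)=0$, $dt=dx^0+O(\varepsilon)$, and $\nb^2t=O(\varepsilon)$.

Put $\eta:=1-t^2/100$ and $f_q:=\sigma_q/\eta$.
At a point where $\sigma_q>0$, let $N=E_0+e$ be null, with $e\perp E_0$ and $Nf_q=0$.
Decompose $Y=\alpha N+\beta(E_0-e)+Y^\perp$, with $Y^\perp$ orthogonal to $E_0$ and $e$.
Then $-2\beta=N\sigma_q=f_qN\eta=O(\sigma_q)$, and $|Y^\perp|^2=2\sigma_q+4\alpha\beta=O(\sigma_q)$.
By \eqref{sigma},
\[
|B(N,N)|\leq C\varepsilon|N\wedge Y|^2\leq C\varepsilon\sigma_q.
\]
Since $-\nb^2\eta(N,N)\geq1/100$, it follows for small $\varepsilon$ that
\begin{equation}\label{pc}
\eta\nb^2f_q(N,N)=B(N,N)-f_q\nb^2\eta(N,N)>0.
\end{equation}

Choose distinct $q_1,q_2\in\{t=0\}$ near $p$.
Distinct points of this slice are not causally related, so $\max_if_{q_i}\geq2c>0$ on $\mc U\cap\{t=0\}$.
By \eqref{pc} and compactness, there is $\lambda$ such that $\nb^2f_{q_i}(N,N)+\lambda(Nf_{q_i})^2\geq0$ for all null $N$ on $\{f_{q_i}\geq c\}\cap\{|x|\leq3\}$.
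Take a smooth $\chi$ with $\chi=0$ on $(-\infty,c]$, $\chi'>0$ on $(c,\infty)$, and $\chi''\geq\lambda\chi'$.
Then $w:=\chi(f_{q_1})+\chi(f_{q_2})$ is null convex near $\mc U$.

If the $q_i$ are close enough to $p$, then $w=0$ on $\mc V_\pm$, and $\min(f_{q_i},\mc Nf_{q_i})<0$ on $\partial\mc U\setminus\Gamma$.
On the latter set we therefore have $\mc Nw<0$ wherever $w>0$.
Theorem \ref{thm.obs} now applies to $\bar f:=w-\frac12\chi(2c)+\delta e^t$ for small $\delta>0$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\beta$ be a smooth odd function with $-H\leq\beta\leq0$ on $[0,\infty)$, and solve
\[
z''+\beta z'+Kz=0,\qquad z(0)=1,\qquad z'(0)=i.
\]
The Wronskian of the real and imaginary parts does not vanish, so $z=Ae^{i\tau}$ with $A>0$ and $\tau$ odd.
Moreover,
\begin{equation}\label{polar}
\tau'>0,\qquad(A^2\tau')'=-\beta A^2\tau',\qquad A''+\beta A'+KA=A(\tau')^2.
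\end{equation}
If $\beta$ is replaced by $-H$ on $(0,\infty)$, then $\xi:=-(\operatorname{Re}z)'/\operatorname{Re}z$ solves $\xi'=\xi^2+H\xi+K$, so $\operatorname{Re}z$ changes sign at $T_\ast(K,H)<T$.
Choosing $\beta$ close to $-H$ in $L^1(0,T)$, we therefore have $\tau(T)>\pi/2$.

Next, let $\delta>0$ be small, and put $j(r):=\sin r+\chi(r)$ on $[0,\frac\pi2+\delta]$.
Here $\chi\geq0$ is smooth and convex, vanishes on $[0,\frac\pi2]$, and is chosen so that $j'(\frac\pi2+\delta)>0$.
On the $n$-ball $\Sigma:=\{r\leq\frac\pi2+\delta\}$, take the metric
\[
k:=\cos^{-2}\delta\,\big(dr^2+j(r)^2d\omega^2\big),
\]
where $d\omega^2$ is the unit round metric.
We have $-j''/j\leq1$ and $(1-j'^2)/j^2\leq\cos^{-2}\delta$, so the sectional curvature of $k$ is at most $1$.
The boundary is strictly convex, and $\{r=\pi/2\}$ is totally geodesic.
For small $\delta$, the radius $(\frac\pi2+\delta)/\cos\delta$ is less than $\tau(T)$.

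On $\mc B:=[-T,T]\times\Sigma$, let $g:=A^2(-d\tau^2+k)$, and let $p$ be the centre of the slice $\{t=0\}$.
Condition (A) holds by conformal invariance.
Along affinely parametrized null geodesics, $A^2\tau'\dot t$ is constant, so $\nb^2t(N,N)=\beta(Nt)^2$ by \eqref{polar}.
This gives the second bound in \eqref{curv}.
The product metric $A^{-2}g$ has null sectional curvature at most $(N\tau)^2$.
Thus \eqref{conf} and \eqref{polar} give
\[
\frac{\mc R_N(Z)}{g(Z,Z)}\leq\Big[(\tau')^2-\frac{A''+\beta A'}A\Big](Nt)^2=K(Nt)^2,
\]
which is the first bound.

Finally, a null geodesic in $\{r=\pi/2\}$ runs from $\mc V_-$ to $\mc V_+$ without meeting $\partial\mc B$.
Gaussian beams along it \cite{Ral, Sbi} are smooth functions $\psi_m$, supported away from $\partial\mc B$, with unit energy on $\mc V_-$ and $\|\square\psi_m\|_{L^2(\mc B)}\to0$.
Let $\phi_m$ solve $\square\phi_m=0$ with zero Dirichlet data and the same Cauchy data on $\mc V_-$.
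The boundary trace estimate for $\phi_m-\psi_m$ gives $\|\mc N\phi_m\|_{L^2(\partial\mc B)}\to0$.
Hence \eqref{obs} fails for $\Gamma=\partial\mc B$.
\end{proof}

\end{document}
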